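\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spinc}{spin$^c$}

\title{The complexity of Heegaard Floer homology\\ of Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how hard it is to compute Heegaard Floer homology.
We are given a Seifert fibered rational homology sphere $Y$ and asked for the dimension of $\HF(Y)$, or for one of the correction terms $d(Y,\s)$.
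The Seifert invariants are written in unary, so our lower bounds also hold for triangulations and surgery diagrams.
We show that
(i) computing the dimension is \#P-complete, even if the singular fibers have at most three different multiplicities,
(ii) comparing a correction term with a given number is NP-complete, even for the spin structure on the double branched cover of a pretzel knot, and
(iii) both problems are solvable in polynomial time if the multiplicities are bounded.
In particular, the Manolescu--Owens concordance invariant of a knot is NP-hard to compute.
As far as we know, no hardness result was previously available for any of these invariants, on any class of 3-manifolds or knots.
The proofs adapt the construction by which Kimura and Suzuki showed that the reconfiguration of integer linear systems is coNP-hard.
\end{abstract}

\section{Introduction}
\subsection*{Heegaard Floer homology}

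Ozsv\'ath and Szab\'o~\cite{OS04} associate with every closed oriented 3-manifold $Y$ a vector space $\HF(Y)$, which is a direct sum over the \spinc{} structures $\s$ of $Y$.
We take coefficients in $\mathbb{F}_2$.
If $Y$ is a rational homology sphere, each $\s$ also has a \emph{correction term} $d(Y,\s)\in\mathbb{Q}$~\cite{OS03a}.
The dimension of $\HF(Y)$ and the correction terms are among the most widely used invariants in the study of Dehn surgery, foliations and knot concordance.

The definition counts holomorphic disks, and much work has gone into replacing it by algorithms.
Sarkar and Wang~\cite{SW10} gave a combinatorial algorithm for $\HF(Y)$, and Lipshitz, Ozsv\'ath and Thurston~\cite{LOT14} gave another.
For Seifert fibered spaces there are explicit procedures~\cite{OS03b,Nem05,CK14}.
None of these is known to run in polynomial time, and it is natural to ask whether any algorithm can.

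For Khovanov homology, hardness follows from the Euler characteristic, which is the Jones polynomial~\cite{JVW90}.
This argument is not available here.
The Euler characteristic of $\HF(Y)$ for a rational homology sphere is $|H_1(Y;\Z)|$, which is a determinant.
To our knowledge, the complexity of the dimension and of the correction terms has remained open.

\subsection*{Solution graphs and narrow strips}

Our approach comes from combinatorial reconfiguration.
There one studies the \emph{solution graph} of a system of constraints, in which two solutions are adjacent if they differ in one variable.
Kimura and Suzuki~\cite{KS21} proved that reachability in this graph is coNP-hard for a class of integer linear systems.
They confine each variable $x_i$ to a narrow strip around a line $x_i=\theta_i z$.
The integer points of a strip form a staircase, so every $x_i$ has to follow $z$, and the solution graph is in effect one-dimensional.
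One more inequality then bounds a sum of the rounding errors $x_i-\theta_i z$ from below.
It cuts the graph where these errors are small simultaneously.
The slopes $\theta_i$ are chosen, following Lagarias~\cite{Lag85}, so that the cuts encode the solutions of a hard problem.

The same structure is present in topology.
The Heegaard Floer homology of a Seifert fibered rational homology sphere records the connected components of the solution graphs of a quadratic inequality in integer variables.
Each singular fiber provides a strip, whose slope is its Seifert invariant, and whether the graph can be cut at $z$ depends on the sum of the rounding errors.
We can therefore try to encode a hard problem in the slopes.

\subsection*{Main results of the paper}

An instance is a list $I=(m;k_1/\alpha_1,\dots,k_n/\alpha_n)$ of Seifert invariants in unary, and $Y(I)$ is the manifold it describes; see Section~\ref{sec:pre}.
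The numbers $\alpha_i$ are the \emph{multiplicities} of the singular fibers.
We prove the following.
\begin{description}
\item[(i) The dimension of $\HF(Y(I))$ is \#P-complete.]~\\
Hardness holds even if the multiplicities lie among three consecutive integers.
It carries over to framed instanton homology.
\item[(ii) Deciding whether $d(Y(I),\s)\ge \rho$ is NP-complete.]~\\
Hardness holds even if $Y(I)$ is the double branched cover of a pretzel knot and $\s$ is its spin structure.
\item[(iii) Both problems are in polynomial time for bounded multiplicities.]~\\
For the correction terms it suffices to bound the number of different multiplicities.
\end{description}
Table~\ref{tab} summarizes these results.
By (i) and (ii), neither invariant of a triangulated 3-manifold can be computed in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

\begin{table}[htb]
\centering
\caption{Results for Seifert fibered rational homology spheres over $S^2$. The number of singular fibers is unbounded in every row.}\label{tab}
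\begin{tabular}{lll}
\hline
multiplicities & correction term & dimension of $\HF$\\ \hline
bounded by a constant & polynomial time & polynomial time\\
at most $t$ different values, $t\ge3$ fixed & polynomial time & \#P-complete\\
arbitrary & NP-complete & \#P-complete\\ \hline
\end{tabular}
\end{table}

Two obstacles prevent a direct use of the reduction in~\cite{KS21}.
First, its slopes have exponentially large denominators, whereas we need a manifold with a small triangulation.
We use small slopes $k_i/L$ and encode a formula in the common divisors of the numerators $k_i$.
Second, the dimension adds up cuts of all shapes in all \spinc{} structures, and most of them are unrelated to the formula.
We add one fiber of variable multiplicity and take a second difference, which cancels all the unwanted cuts.

\subsection*{Related work}

The closest earlier work is that of Ozsv\'ath and Szab\'o~\cite{OS03b}, who described the Heegaard Floer homology of these manifolds in terms of a lattice, and of N\'emethi~\cite{Nem05}, who reduced this description to a function of one variable.
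Proposition~\ref{prop:tau} and Lemma~\ref{lem:spinc} restate N\'emethi's reduction.
We include proofs because we need all \spinc{} structures at once, in a particular normalization.
Can and Karakurt~\cite{CK14} related the same function to numerical semigroups and to lattice point counting.
The immersed curves of Hanselman, Rasmussen and Watson~\cite{HRW24} show that the dimension of $\HF$ of a Dehn filling depends piecewise linearly on the filling slope.
This suggests the second difference, although our proof does not use their theory.

Hardness is known for other invariants of 3-manifolds, such as the number of homomorphisms from the fundamental group to a nonabelian finite simple group~\cite{KuS18}.
Sums of rounding errors were used by Eisenbrand and Rothvo\ss~\cite{ER10} to prove hardness in real-time scheduling.
The encoding of Boolean variables by residues modulo small primes, which we use for (ii), goes back to Stockmeyer and Meyer~\cite{SM73}.

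Section~\ref{sec:pre} reduces both invariants to a sum of rounding functions.
Sections~\ref{sec:dim} and~\ref{sec:d} treat the dimension and the correction terms, respectively.
Section~\ref{sec:easy} gives the polynomial time algorithms, and Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}
\subsection{Definitions}

An \emph{instance} $I=(m;k_1/\alpha_1,\dots,k_n/\alpha_n)$ consists of an integer $m$ and $n\ge1$ fractions in lowest terms, called \emph{slopes}, such that $0<k_i<\alpha_i$ and
\[
\varepsilon:=\sum_{i=1}^n \frac{k_i}{\alpha_i}-m>0 .
\]
Its \emph{size} is $|m|+\sum_i\alpha_i$.
Put $b_0=n-m$ and $\omega_i=\alpha_i-k_i$, and expand
\[
\frac{\alpha_i}{\omega_i}=b_{i,1}-\frac{1}{b_{i,2}-\dfrac{1}{\cdots-\dfrac{1}{b_{i,s_i}}}},\qquad b_{i,j}\ge2 .
\]
Consider the tree with a central vertex $0$ and $n$ legs $0,(i,1),\dots,(i,s_i)$, and let $V$ be its vertex set.
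The manifold $Y(I)$ is the boundary of the plumbing of disk bundles over spheres along this tree, with Euler numbers $-b_v$.
Up to orientation, every Seifert fibered rational homology sphere over $S^2$ arises in this way.

Let $B$ be the $V\times V$ matrix with diagonal $\boldsymbol{b}=(b_v)$, entries $-1$ for the edges, and zeros elsewhere.
Since $b_0-\sum_i\omega_i/\alpha_i=\varepsilon>0$, it is positive definite, and
\[
|H_1(Y(I);\Z)|=\det B=\varepsilon\prod_i\alpha_i .
\]
We have $\sum_j b_{i,j}\le2\alpha_i$, so the tree gives a surgery diagram of polynomial size.
A triangulation is also obtained in polynomial time, by gluing layered solid tori to the product of a planar surface and a circle.

\begin{definition}[Solution graph]
For $F:\Z^V\to\Z$ and $\lambda\in\Z$, the graph $G(F,\lambda)$ has as vertices the solutions of $F(\boldsymbol{x})\le\lambda$.
Two solutions are adjacent if their difference is $\pm$ a unit vector.
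A \emph{valley} of $F$ is a connected component of some $G(F,\lambda)$ on which $F$ is constantly $\lambda$.
\end{definition}

For $\boldsymbol{c}\in\Z^V$ let
\[
\chi_{\boldsymbol{c}}(\boldsymbol{x})=\sum_{v\in V}\Bigl(b_v\frac{x_v(x_v-1)}{2}+c_vx_v\Bigr)-\sum_{\text{edges }uv}x_ux_v .
\]
The characteristic vector $\boldsymbol{\kappa}=\boldsymbol{b}-2\boldsymbol{c}$ determines a \spinc{} structure $\s_{\boldsymbol{c}}$ on $Y(I)$.
This identifies the \spinc{} structures with $\Z^V/B\Z^V$, and the conjugate of $\s_{\boldsymbol{c}}$ is $\s_{\boldsymbol{b}-\boldsymbol{c}}$.
In computational problems, a \spinc{} structure is given by a vector $\boldsymbol{c}$.

Only the central vertex can have degree larger than $b_v$.
Hence the following theorem on plumbings with at most one ``bad'' vertex applies.
It is the only result about Heegaard Floer homology that our reductions use.

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.5]{OS03b}, in the form of~\cite{Nem05}}]\label{thm:OS}
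Let $Y=Y(I)$, and let $\mu$ be the number of valleys of $\chi_{\boldsymbol{c}}$. Then
\[
\dim\HF(Y,\s_{\boldsymbol{c}})=2\mu-1,\qquad
d(Y,\s_{\boldsymbol{c}})=\frac{|V|-\boldsymbol{\kappa}^{\top}B^{-1}\boldsymbol{\kappa}}{4}-2\min\chi_{\boldsymbol{c}} .
\]
\end{theorem}

The first formula is usually stated as an isomorphism of $\mathit{HF}^+(-Y,\s_{\boldsymbol{c}})$ with $\bigoplus_\lambda H^0(G(\chi_{\boldsymbol{c}},\lambda))$, where $U$ acts by restriction.
The kernel of $U$ then has dimension $\mu$ and its cokernel has dimension $\mu-1$.
Their sum is $\dim\HF$, which does not depend on the orientation.
The same formula holds over any field.

\subsection{Basic observations}

The first lemma removes a variable that follows another one along a strip.

\begin{lemma}\label{lem:strip}
Let $\alpha,\omega>0$ and $a$ be integers, and let $g:\Z\to\Z$ satisfy $g(x)-g(x-1)=\lceil(\alpha x-a)/\omega\rceil$.
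For an integer-valued function
\[
F(\boldsymbol{y},x)=F_0(\boldsymbol{y})+g(x)-y_1x
\]
put $\bar F(\boldsymbol{y})=\min_xF(\boldsymbol{y},x)$ and $\xi(u)=\lfloor(\omega u+a)/\alpha\rfloor$.
\begin{description}
\item[(a)] The minimum is attained at $x=\xi(y_1)$, and $\bar F(\boldsymbol{y})=F_0(\boldsymbol{y})+\varphi(y_1)$, where $\varphi(u+1)-\varphi(u)=-\xi(u)$.
\item[(b)] $F$ and $\bar F$ have the same number of valleys.
\end{description}
\end{lemma}

\begin{proof}
For an integer $u$, the increment $g(x)-g(x-1)$ is at most $u$ if $x\le\xi(u)$, and at least $u+1$ otherwise.
Thus $\xi(u)$ minimizes both $g(x)-ux$ and $g(x)-(u+1)x$.
This gives (a).

For (b), consider the projection from $G(F,\lambda)$ onto $G(\bar F,\lambda)$.
It maps each edge to an edge or a vertex.
The preimage of a vertex is an interval, because $g$ is convex.
Adjacent vertices $\boldsymbol{y},\boldsymbol{y}'$ have a common minimizer $x$ by the first paragraph, so every edge lifts to an edge.
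The projection therefore induces a bijection between the connected components, and corresponding components have the same minimum value.
\end{proof}

We apply the lemma along each leg.
Fix a leg and omit its index $i$.
Define $p_{s+2}=0$, $p_{s+1}=1$ and $p_j=b_jp_{j+1}-p_{j+2}$ for $j=s,\dots,1$, so that $p_1=\alpha$ and $p_2=\omega$.
The \emph{phase} of the leg is
\begin{equation}\label{eq:phase}
a=\sum_{j=1}^{s}(p_j-c_jp_{j+1}).
\end{equation}
We write $\Phi(\boldsymbol{c})=(c_0;a_1,\dots,a_n)\in\Z^{n+1}$, where $a_i$ is the phase of the $i$-th leg.

\begin{proposition}[cf.~\cite{Nem05}]\label{prop:tau}
Let $\tau(z)=\min\{\chi_{\boldsymbol{c}}(\boldsymbol{x})\mid x_0=z\}$.
Then $\tau$ has as many valleys as $\chi_{\boldsymbol{c}}$, the value $\tau(z)$ is computable in polynomial time, and $\Delta(z):=\tau(z+1)-\tau(z)$ satisfies
\begin{equation}\label{eq:Delta}
\Delta(z)=c_0+b_0z-\sum_{i}\Bigl\lfloor\frac{\omega_iz+a_i}{\alpha_i}\Bigr\rfloor
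=c_0-mz+\sum_{i}\Bigl\lceil\frac{k_iz-a_i}{\alpha_i}\Bigr\rceil .
\end{equation}
\end{proposition}

\begin{proof}
On each leg we eliminate $x_s,\dots,x_1$ in this order.
Let $e_j=\sum_{l=j}^s(p_l-c_lp_{l+1})$ and $e_{s+1}=0$.
We claim that eliminating $x_s,\dots,x_j$ leaves a term $\varphi_j(x_{j-1})$ with
\[
\varphi_j(u+1)-\varphi_j(u)=-\lfloor(p_{j+1}u+e_j)/p_j\rfloor .
\]
This holds for $j=s+1$ with $\varphi_{s+1}=0$.
If it holds for $j+1$, the terms containing $x_j$ are $g(x_j)-x_{j-1}x_j$, where $g(x)=b_jx(x-1)/2+c_jx+\varphi_{j+1}(x)$.
We have
\[
g(x)-g(x-1)=b_j(x-1)+c_j-\Bigl\lfloor\frac{p_{j+2}(x-1)+e_{j+1}}{p_{j+1}}\Bigr\rfloor
=\Bigl\lceil\frac{p_jx-e_j}{p_{j+1}}\Bigr\rceil .
\]
So Lemma~\ref{lem:strip} proves the claim for $j$ and preserves the number of valleys.
The case $j=1$ gives~\eqref{eq:Delta}.
Finally, $\tau(z)$ is the value of $\chi_{\boldsymbol{c}}$ at the point defined by $x_0=z$ and $x_j=\lfloor(p_{j+1}x_{j-1}+e_j)/p_j\rfloor$ on each leg.
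\end{proof}

The next lemma describes the \spinc{} structures in terms of the phases.
Let $\Lambda_0\subseteq\Z^{n+1}$ be generated by the $n$ vectors $(1;0,\dots,\alpha_i,\dots,0)$.
Let $\Lambda$ be generated by $\Lambda_0$ and $\boldsymbol{w}=(b_0;\omega_1,\dots,\omega_n)$.
By~\eqref{eq:Delta}, adding an element of $\Lambda_0$ to $\Phi(\boldsymbol{c})$ does not change $\Delta$, and adding $\boldsymbol{w}$ replaces $\Delta(z)$ by $\Delta(z+1)$.

\begin{lemma}\label{lem:spinc}
The map $\Phi$ is onto $\Z^{n+1}$ and induces a bijection from the \spinc{} structures to $\Z^{n+1}/\Lambda$.
Under this bijection, conjugation sends $(c_0;(a_i)_i)$ to $(b_0-c_0;(\alpha_i+\omega_i-1-a_i)_i)$.
\end{lemma}

\begin{proof}
The last coordinate $c_s$ of a leg has coefficient $-1$ in~\eqref{eq:phase}, so $\Phi$ is onto, and a preimage is easy to compute.
Now add the column $v$ of $B$ to $\boldsymbol{c}$.
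By the recurrence for $p_j$, this changes $\Phi(\boldsymbol{c})$ by $\boldsymbol{w}$ if $v=0$, by $-(1;0,\dots,\alpha_i,\dots,0)$ if $v=(i,1)$, and not at all otherwise.
Hence $\Phi$ induces a surjection $\Z^V/B\Z^V\to\Z^{n+1}/\Lambda$.
Both sets have $\varepsilon\prod_i\alpha_i$ elements, so it is a bijection.

The phases of a leg for $\boldsymbol{c}$ and $\boldsymbol{b}-\boldsymbol{c}$ add up to
$\sum_j(2p_j-b_jp_{j+1})=\sum_j(p_j-p_{j+2})=\alpha+\omega-1$.
This gives the formula for conjugation.
\end{proof}

\begin{lemma}\label{lem:range}
The function $\tau$ attains its minimum in an interval of length $n/\varepsilon+1$ that can be computed in polynomial time.
\end{lemma}

\begin{proof}
Put $\gamma=c_0-\sum_ia_i/\alpha_i$.
By~\eqref{eq:Delta}, we have $\varepsilon z+\gamma\le\Delta(z)<\varepsilon z+\gamma+n$.
So the interval $[-(\gamma+n)/\varepsilon,\,-\gamma/\varepsilon+1]$ has the required property.
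\end{proof}

\section{The case of the dimension}\label{sec:dim}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:dim}
Computing $\dim\HF(Y(I))$ is \#P-complete under polynomial time Turing reductions.
It remains so for instances whose multiplicities lie among three consecutive integers.
\end{theorem}

\subsection{Basic properties}

A \emph{phase vector} is a vector $\boldsymbol{a}$ with $a_i\in\{0,\dots,\alpha_i-1\}$ for all $i$.
We say that the $i$-th fiber \emph{hits} the integers
\begin{equation}\label{eq:hits}
\Bigl\lfloor\frac{j\alpha_i+a_i}{k_i}\Bigr\rfloor\qquad(j\in\Z).
\end{equation}
These are the integers $t$ for which the $i$-th ceiling in~\eqref{eq:Delta} increases between $z=t$ and $z=t+1$.
The fiber hits exactly $k_i$ of any $\alpha_i$ consecutive integers.
If $h_{\boldsymbol{a}}(t)$ denotes the number of fibers that hit $t$, then
\[
\Delta(t+1)-\Delta(t)=h_{\boldsymbol{a}}(t)-m .
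\]
For $\ell\ge2$, let $N_\ell(I)$ be the number of phase vectors such that
\begin{equation}\label{eq:pattern}
h_{\boldsymbol{a}}(1)<m,\qquad h_{\boldsymbol{a}}(t)=m\quad(1<t<\ell),\qquad h_{\boldsymbol{a}}(\ell)<m .
\end{equation}

\begin{lemma}\label{lem:formula}
We have
\begin{equation}\label{eq:formula}
\dim\HF(Y(I))=\varepsilon\prod_i\alpha_i+2\sum_{\boldsymbol{a}}\max\{m-1-h_{\boldsymbol{a}}(1),0\}+2\sum_{\ell\ge2}N_\ell(I),
\end{equation}
where the first sum is over all phase vectors.
\end{lemma}

\begin{proof}
Call $z$ a \emph{barrier} if $\Delta(z)>0$ and the first nonzero term of $\Delta(z+1),\Delta(z+2),\dots$ is negative.
Since $\Delta(z)\to\pm\infty$ as $z\to\pm\infty$, the number of valleys of $\tau$ is one more than the number of barriers.
Theorem~\ref{thm:OS} thus gives $\dim\HF(Y(I))=\varepsilon\prod_i\alpha_i+2D$, where $D$ is the total number of barriers in all \spinc{} structures.

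The lattice $\Lambda$ has full rank, so $\boldsymbol{w}$ has infinite order modulo $\Lambda_0$.
By Lemma~\ref{lem:spinc}, $D$ is therefore the number of classes in $\Z^{n+1}/\Lambda_0$ for which $z=1$ is a barrier.
Such a class is specified by a phase vector $\boldsymbol{a}$ and the value $\Delta(1)$, which is an arbitrary integer.

Fix $\boldsymbol{a}$ and put $q=m-h_{\boldsymbol{a}}(1)$, so that $\Delta(2)=\Delta(1)-q$.
A barrier at $1$ requires $0<\Delta(1)\le q$.
Every value $0<\Delta(1)<q$ gives one.
The value $\Delta(1)=q>0$ gives one if and only if~\eqref{eq:pattern} holds for some $\ell$, which is then unique.
Summing over $\boldsymbol{a}$ proves the lemma.
\end{proof}

\begin{example}
For the Brieskorn sphere $\Sigma(2,3,7)=Y(2;\frac12,\frac23,\frac67)$, the three terms of~\eqref{eq:formula} are $1$, $2$ and $0$.
For $\Sigma(2,3,11)=Y(1;\frac12,\frac13,\frac2{11})$, they are $1$, $0$ and $2$.
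Both give the known dimension $3$.
\end{example}

\begin{proposition}\label{prop:inP}
The function $I\mapsto\dim\HF(Y(I))$ is in \#P.
\end{proposition}

\begin{proof}
The sequence $h_{\boldsymbol{a}}(t)-m$ satisfies the linear recurrence with characteristic polynomial $\prod_i(X^{\alpha_i}-1)$.
If it had $\sum_i\alpha_i$ consecutive zeros, it would vanish identically, but its mean is $\varepsilon>0$.
Hence $N_\ell(I)=0$ for $\ell\ge\sum_i\alpha_i+2$.
Each of the three terms of~\eqref{eq:formula} is now a \#P function.
\end{proof}

\subsection{\#P-hardness}

A \emph{2-in-4 formula} is a set of clauses, each consisting of four Boolean variables.
A \emph{solution} is an assignment that makes exactly two variables true in every clause.
We call the formula \emph{sparse} if the four variables of each clause are distinct, every variable lies in one, two or three clauses, and no two variables lie together in two clauses.

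\begin{lemma}\label{lem:sparse}
Counting the solutions of a sparse 2-in-4 formula is \#P-hard.
\end{lemma}

\begin{proof}
Counting the solutions of a 1-in-3 formula without negations is \#P-hard~\cite{CH96}.
Add one new variable to all of its clauses and read them as 2-in-4 clauses.
This doubles the number of solutions, since the solutions of a 2-in-4 formula are closed under complementation.

Next we define a gadget that forces $x=y$.
Take a variable for each edge of $K_5$ and, for each vertex, the clause formed by its four edges.
Choose one edge, and replace it by $x$ in one of its clauses and by $y$ in the other.
Adding up the five clauses shows that $x+y$ is even, so $x=y$.
The solutions then correspond to the twelve $5$-cycles of $K_5$, of which six contain the chosen edge.
So each common value of $x$ and $y$ extends in six ways.

Replace the occurrences of each variable by separate copies, and link consecutive copies by fresh gadgets.
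The resulting formula is sparse, and the number of solutions is multiplied by a known power of six.
\end{proof}

\begin{proposition}\label{prop:hard}
The number of solutions of a sparse 2-in-4 formula can be computed in polynomial time from three values of $\dim\HF(Y(I))$, for instances $I$ whose multiplicities lie among three consecutive integers.
\end{proposition}

\begin{proof}
Let the formula have $\nu\ge4$ variables.
Assign to its clauses $C$ the first odd primes $q_C$, one for each clause.
For a variable $x$ put
\[
k_x=\prod_{C\ni x}q_C,\qquad q_x=\max_{C\ni x}q_C .
\]
Let $K=\max_xk_x$, let $L$ be the least prime with $L\ge3K^2+\nu K$, and put
\[
W=2L-4-\sum_x(k_x-1)>0 .
\]
All these numbers are polynomially bounded, because each $k_x$ is a product of at most three of the primes.
For $M\in\{L-2,L-1,L\}$, the instance $I_M$ has $m=2$ and the following fibers:
\begin{itemize}
\item a \emph{variable fiber} of slope $k_x/L$ for each variable $x$;
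\item $W$ \emph{filling fibers} of slope $1/(L-1)$;
\item one \emph{probe} of slope $1/M$.
\end{itemize}
Since
\begin{equation}\label{eq:total}
\sum_xk_x+W=2L-4+\nu\ge2L,
\end{equation}
we have $\varepsilon>0$, so $I_M$ is an instance.
Let $A$ be the number of ways to choose the phases of the variable and filling fibers so that these fibers alone satisfy~\eqref{eq:pattern} with $\ell=L-1$.

\begin{claim}\label{cl:diff}
$\dim\HF(Y(I_{L}))-2\dim\HF(Y(I_{L-1}))+\dim\HF(Y(I_{L-2}))=2A$.
\end{claim}

\begin{proof}
We examine the dependence of~\eqref{eq:formula} on $M$.
The first term is an affine function of $M$.

Suppose that $\ell\le L-2$, so that $\ell\le M$.
Then $M-\ell$ phases of the probe hit no integer in $[1,\ell]$.
For each $t\in[1,\ell]$ one phase hits only $t$ in this interval, and there are no other phases.
Hence $N_\ell(I_M)$ is affine in $M$.
The same argument for the interval $[1,1]$ shows that the second term of~\eqref{eq:formula} is affine in $M$.

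Suppose that $\ell\ge L$.
Then~\eqref{eq:pattern} allows at most $2L-1$ hits in $[1,L]$, while there are at least $2L$ by~\eqref{eq:total}.
Hence $N_\ell(I_M)=0$.

It remains to consider $\ell=L-1$.
Here~\eqref{eq:pattern} allows at most $2L-4$ hits in $[1,L-1]$.
In this interval each filling fiber has exactly one hit, and the fiber of $x$ has at least $k_x-1$ hits.
These already add up to $2L-4$, so the probe must miss the interval.
One phase of the probe does so if $M=L$, and none does if $M<L$.
Thus $N_{L-1}(I_M)$ is $A$, $0$, $0$ for $M=L$, $L-1$, $L-2$, respectively.
The affine terms have second difference zero, and the claim follows.
\end{proof}

\begin{claim}\label{cl:count}
$A$ is the number of solutions of the formula multiplied by a positive integer that is computable in polynomial time.
\end{claim}

\begin{proof}
Consider a choice of phases counted by $A$.
By the count just made, the fiber of $x$ has exactly $k_x-1$ hits in $[1,L-1]$, and the integers $1$ and $L-1$ are hit exactly once each.
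The first condition says that the fiber of $x$ hits $0$, that is, $0\le a_x<k_x$.
We assume this from now on, and write $\phi_x=a_x/k_x\in[0,1)$.
By~\eqref{eq:hits}, the hits of this fiber in $[1,L-1]$ are
\[
\lfloor\rho L+\phi_x\rfloor\qquad(\rho=1/k_x,\dots,(k_x-1)/k_x).
\]

For each fraction $\rho$ that occurs here for some $x$, define the \emph{zone} $Z_\rho=\{\lfloor\rho L\rfloor,\lfloor\rho L\rfloor+1\}$.
Distinct such fractions differ by at least $1/K^2$, and they all lie in $[1/K,1-1/K]$.
As $L\ge3K^2$, the zones are pairwise disjoint and contained in $[2,L-2]$.
The fiber of $x$ hits $Z_\rho$ if and only if the reduced denominator of $\rho$ divides $k_x$.
In that case it hits exactly one element, which is the upper one if and only if $\phi_x\ge1-\{\rho L\}$.
Here $\{\cdot\}$ denotes the fractional part.

There are two kinds of zones.
If the denominator of $\rho$ is composite, then only one variable fiber hits $Z_\rho$, because two variables share at most one clause.
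If the denominator is a prime $q_C$, then $Z_\rho$ is hit by the four fibers of the variables in $C$.
Since no integer in the zone may be hit more than twice, exactly two of these four fibers must hit its upper element.

Fix $C$ and let $\rho$ run through $1/q_C,\dots,(q_C-1)/q_C$.
Since $L$ is prime to $q_C$, the threshold $1-\{\rho L\}$ runs through the same values.
So the conditions for all these zones together say that
\begin{equation}\label{eq:clause}
\text{two variables of $C$ have }\phi_x<1/q_C,\text{ and the other two have }\phi_x\ge1-1/q_C .
\end{equation}
If~\eqref{eq:clause} holds for all $C$, we obtain a solution of the formula by making $x$ true when $\phi_x>1/2$.
Conversely, fix a solution.
The phases that satisfy~\eqref{eq:clause} and give this solution are those with $\phi_x<1/q_x$ for false $x$ and $\phi_x\ge1-1/q_x$ for true $x$.
In either case there are $k_x/q_x$ choices for $a_x$.

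It remains to choose the phases of the filling fibers, that is, the single integer in $[1,L-1]$ that each of them hits.
They must hit $1$ and $L-1$ once each, and raise the number of hits to two everywhere in between.
This requires exactly $W$ hits.
Let $g$ be the number of integers in $[2,L-2]$ that no variable fiber hits.
These integers require two filling fibers each, and all the others require at most one.
So there are $W!/2^g$ choices.
Moreover, $g$ does not depend on the phases: it is $L-3$, minus the number of zones of the first kind, minus twice the number of zones of the second kind.
We conclude that
\[
A=(\text{number of solutions})\cdot\frac{W!}{2^g}\prod_x\frac{k_x}{q_x}.\qedhere
\]
\end{proof}

The two claims prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Combine Proposition~\ref{prop:inP}, Lemma~\ref{lem:sparse} and Proposition~\ref{prop:hard}.
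\end{proof}

\begin{corollary}
Given a triangulation or a surgery diagram of a closed 3-manifold $Y$, it is \#P-hard to compute $\dim\HF(Y)$.
The same holds for the dimension of the framed instanton homology $I^\#(Y;\mathbb{C})$.
\end{corollary}

\begin{proof}
Both descriptions of $Y(I)$ can be produced in polynomial time.
Alfieri, Baldwin, Dai and Sivek~\cite{ABDS22} proved that $I^\#(Y;\mathbb{C})\cong\HF(Y;\mathbb{C})$ for boundaries of almost-rational plumbings, and these include all $Y(I)$.
\end{proof}

\section{The case of the correction terms}\label{sec:d}

We now turn to the minimum of $\tau$.
If $|H_1(Y;\Z)|$ is odd, then $Y$ has exactly one self-conjugate \spinc{} structure $\s_0$, which comes from its unique spin structure.

\begin{theorem}\label{thm:d}
Given $I$, a \spinc{} structure $\s$ and $\rho\in\mathbb{Q}$, it is NP-complete to decide whether $d(Y(I),\s)\ge\rho$.
It remains so if all $\alpha_i$ are odd, $k_i\in\{1,\alpha_i-1\}$ for all $i$, $|H_1(Y(I);\Z)|$ is odd, and $\s=\s_0$.
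\end{theorem}

For odd $\alpha\ge3$, let $\bar z$ be the residue of $z$ modulo $\alpha$ with $|\bar z|<\alpha/2$, and put $T_\alpha(z)=\bar z(\bar z-1)/2$.
This is an integer between $0$ and $\alpha^2$, and it is zero if and only if $z\equiv0$ or $1\pmod\alpha$.
One checks directly that $T_\alpha(1-z)=T_\alpha(z)$ and $T_\alpha(z+1)-T_\alpha(z)=\bar z$.

\begin{lemma}\label{lem:spin}
Suppose that all $\alpha_i$ are odd, and choose $\boldsymbol{c}$ with $c_0=0$ and $a_i=(\alpha_i-1)/2$ for all $i$.
Then $\s_{\boldsymbol{c}}$ is self-conjugate.
If moreover $k_i\in\{1,\alpha_i-1\}$ for all $i$, then
\[
\tau(z)-\tau(0)=\varepsilon\,\frac{z(z-1)}{2}+\sum_{i:\,k_i=\alpha_i-1}\frac{T_{\alpha_i}(z)}{\alpha_i}-\sum_{i:\,k_i=1}\frac{T_{\alpha_i}(z)}{\alpha_i}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spinc}, conjugation adds $\boldsymbol{w}$ to $\Phi(\boldsymbol{c})$, so it fixes $\s_{\boldsymbol{c}}$.
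The $i$-th ceiling in~\eqref{eq:Delta} is the integer nearest to $k_iz/\alpha_i$.
It equals $k_iz/\alpha_i-\bar z/\alpha_i$ if $k_i=1$, and $k_iz/\alpha_i+\bar z/\alpha_i$ if $k_i=\alpha_i-1$, where $\bar z$ is taken modulo $\alpha_i$.
Thus both sides of the formula have the same increments, and both vanish at $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
By Theorem~\ref{thm:OS}, the inequality $d(Y(I),\s)\ge\rho$ holds if and only if some $\tau(z)$ is at most a number that we can compute.
Since $1/\varepsilon\le\prod_i\alpha_i$, Lemma~\ref{lem:range} provides such a $z$ with polynomially many bits.
So the problem is in NP by Proposition~\ref{prop:tau}.

For hardness we reduce from the maximum cut problem~\cite{GJS76}.
We are given a graph with vertices $1,\dots,r$ and edge set $E$, and an integer $t\ge1$.
The question is whether some cut has at least $t$ edges.

Let $q_1<\dots<q_{3r}$ be the first $3r$ odd primes, and put
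\[
Q=q_{3r},\qquad P=q_1\cdots q_r,\qquad P'=q_{r+1}\cdots q_{3r}\ge P^2 .
\]
Call $z\in\Z$ \emph{Boolean} if $z\bmod q_v\in\{0,1\}$ for $v=1,\dots,r$.
A Boolean $z$ defines a cut, and by the Chinese remainder theorem every cut is defined by some $z\in[0,P)$.
For an edge $e=uv$ put $\alpha_e=q_uq_v$.
If $z$ is Boolean and $e$ is not in its cut, then $T_{\alpha_e}(z)=0$.
If $e$ is in the cut, then $T_{\alpha_e}(z)$ is an integer $w_e\in[1,Q^4]$.
This integer depends only on $e$, because $z\mapsto1-z$ exchanges the two ways of cutting $e$.

Define
\[
R=|E|Q^4+2rQ^2+2,\qquad H=|E|RQ^4+2rQ^2,\qquad n_e=\lceil R/w_e\rceil .
\]
For $r<j\le3r$, let $n_j\in[1,q_j-1]$ be the inverse of $P'/q_j$ modulo $q_j$.
The instance $I$ has
\begin{itemize}
\item $Hq_v$ fibers of slope $(q_v-1)/q_v$ for each vertex $v$;
\item $n_e\alpha_e$ fibers of slope $1/\alpha_e$ for each edge $e$;
\item $n_j$ fibers of slope $1/q_j$ for each $j$ with $r<j\le3r$.
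\end{itemize}
The slopes of the first two kinds add up to an integer, and those of the third kind add up to $1/P'$ modulo $1$.
So we can choose $m$ such that $\varepsilon=1/P'$.
The instance has polynomial size, and $|H_1(Y(I);\Z)|=\prod_i\alpha_i/P'$ is odd.

By Lemma~\ref{lem:spin}, the function $f(z)=\tau(z)-\tau(0)$ for $\s_0$ is
\[
f(z)=\frac{z(z-1)}{2P'}+H\sum_{v=1}^rT_{q_v}(z)-\sum_{e\in E}n_eT_{\alpha_e}(z)-\sum_{j=r+1}^{3r}\frac{n_j}{q_j}T_{q_j}(z).
\]
The first term is nonnegative for every integer $z$, and the last sum lies in $[0,2rQ^2]$.
Also $R\le n_ew_e\le R+Q^4$ and $n_e\le R$.

If some cut has at least $t$ edges, take a Boolean $z\in[0,P)$ that defines it.
The first term is then at most $1$, so $f(z)\le1-tR$.

Suppose instead that every cut has at most $t-1$ edges.
If $z$ is Boolean, then
\[
f(z)\ge-(t-1)R-|E|Q^4-2rQ^2=2-tR .
\]
If $z$ is not Boolean, then $f(z)\ge H-|E|RQ^4-2rQ^2=0\ge2-tR$.

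Hence a cut with at least $t$ edges exists if and only if $\min f\le1-tR$.
By Theorem~\ref{thm:OS} and Proposition~\ref{prop:tau}, we have $d(Y(I),\s_0)=d_0-2\min f$ for a number $d_0$ that is computable in polynomial time.
Taking $\rho=d_0-2(1-tR)$ completes the reduction.
\end{proof}

Manolescu and Owens~\cite{MO07} defined the concordance invariant $\delta(J)=2d(\Sigma(J),\s_0)$ of a knot $J\subset S^3$, where $\Sigma(J)$ is its double branched cover.

\begin{corollary}
Computing $\delta(J)$ from a diagram of $J$ is NP-hard, even for pretzel knots all of whose parameters are odd.
\end{corollary}

\begin{proof}
In the instances above, every slope is $\pm1/\alpha_i$ modulo $1$.
By the construction of Montesinos~\cite{Mon73}, $Y(I)$ is therefore the double branched cover of a pretzel link with parameters $\pm\alpha_i$ and at most $n+|m|$ further parameters $\pm1$.
We choose between this link and its mirror image so that the orientations agree.
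The link is a knot because $|H_1(Y(I);\Z)|$ is odd, and its standard diagram has polynomially many crossings.
\end{proof}

\section{Tractable subclasses}\label{sec:easy}

The next theorem supplies the remaining entries of Table~\ref{tab}.

\begin{theorem}
Let $t$ be a fixed constant.
\begin{description}
\item[(a)] If the multiplicities take at most $t$ different values, then $d(Y(I),\s)$ is computable in polynomial time.
\item[(b)] If all multiplicities are at most $t$, then $\dim\HF(Y(I))$ is computable in polynomial time.
\end{description}
\end{theorem}

\begin{proof}
Let $\alpha$ be the least common multiple of the multiplicities.

In (a), $\alpha$ is polynomially bounded and $\varepsilon\ge1/\alpha$.
We evaluate $\tau$ at every integer in the interval of Lemma~\ref{lem:range} and apply Theorem~\ref{thm:OS}.

In (b), $\alpha$ is bounded by a constant.
The function $h_{\boldsymbol{a}}$ has period $\alpha$, so it is determined by the vector $(h_{\boldsymbol{a}}(1),\dots,h_{\boldsymbol{a}}(\alpha))$.
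This vector takes at most $(n+1)^\alpha$ values.
Adding the fibers one at a time, we compute by dynamic programming how many phase vectors give each value.
The contribution of a phase vector to~\eqref{eq:formula} depends only on this value, so we obtain the dimension.
\end{proof}

\section{Conclusion}\label{sec:end}

We have shown that the dimension of $\HF$ is \#P-hard and that the correction terms are NP-hard to compute, and that these bounds are exact for Seifert fibered rational homology spheres over $S^2$.
The source of the hardness is the simultaneous behavior of many rounding errors, as in the reconfiguration of integer linear systems.

Our reductions repeat multiplicities, and so they produce manifolds with large first homology.
They do not settle the complexity for integer homology spheres.
They also leave open the complexity of knot Floer homology in $S^3$, and of deciding whether an arbitrary rational homology sphere satisfies $\dim\HF(Y)=|H_1(Y;\Z)|$.

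\end{document}
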